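\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{theoJL}{Theorem}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\theoremstyle{definition}
\newtheorem{nota}[theo]{Notation}
\newtheorem{rmq}[theo]{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
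\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bi}{\mathbf{i}}

\begin{document}

\title{Jacquet--Langlands correspondence and distinction:\\ the case of arbitrary irreducible representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{R\'esum\'e:} Nous comparons, pour une extension quadratique s\'eparable $K/F$ de corps locaux non archim\'ediens de caract\'eristique quelconque, la distinction galoisienne pour $\GL_n(K)$ et pour ses formes int\'erieures. La correspondance de Jacquet--Langlands la pr\'eserve pour toute la s\'erie discr\`ete. Pour les autres repr\'esentations irr\'eductibles, elle la pr\'eserve sur chaque droite cuspidale, \`a une torsion explicite pr\`es.

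\medskip
\noindent\textbf{Abstract:} We compare Galois distinction for $\GL_n(K)$ and for its inner forms, where $K/F$ is a separable quadratic extension of non-archimedean local fields of any characteristic. The Jacquet--Langlands correspondence preserves distinction on the whole discrete series. For general irreducible representations this fails, and we give the exact replacement: distinction is preserved on each cuspidal line, up to an explicit twist which occurs only for division algebras of even index. The main step shows that, on a conjugate self-dual line, distinction depends only on the multisegment and on one invariant with values in $\{0,1\}$.

\section*{Introduction.}

Let $K/F$ be a separable quadratic extension of non-archimedean local fields, with no condition on the characteristic or the ramification. Let $D$ be a central division $F$-algebra of index $d$, and let $n=md$. Then $\Mat_m(D)\otimes_FK\simeq\Mat_\mu(\Delta)$, where $\Delta$ is a central division $K$-algebra of index $\delta=d/(2,d)$. For a smooth complex representation $\pi$ of $\GL_\mu(\Delta)$ put
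$$\mult(\pi)=\dim\Hom_{\GL_m(D)}(\pi,\C),$$
and call $\pi$ \emph{distinguished} if $\mult(\pi)\neq0$. Taking $D=F$ gives the same notions for $\GL_n(K)$. ``Discrete series'' means irreducible and essentially square-integrable.

\begin{theoJL}[\cite{DKV}, \cite{Ba}]
There is a unique bijection $\tau\mapsto\tau^\sharp$ from the discrete series of $\GL_\mu(\Delta)$ to that of $\GL_n(K)$ such that the characters of $\tau$ and $\tau^\sharp$ agree, up to the sign $(-1)^{n-\mu}$, on regular elements with the same characteristic polynomial.
\end{theoJL}

Applied to Langlands data, this bijection extends to an injection $\pi\mapsto\pi^\sharp$ on all irreducible representations, which preserves Langlands parameters.

Hakim \cite{Ha} and Prasad \cite{Pr} compared the two distinction problems for $n=d=2$. Coniglio-Guilloton \cite{CG} proved that $\mult(\tau)=\mult(\tau^\sharp)$ when $K/F$ is tame and $\tau^\sharp$ is cuspidal of level $0$. In characteristic $0$, Beuzart-Plessis \cite{BP} proved this equality for the whole discrete series. Building on it, still in characteristic $0$, Matringe \cite{Ma2} classified the distinguished ladder and unitary representations for odd $d$, and Suzuki \cite{Su} the distinguished generic representations for $d=2$. For $D=F$, S\'echerre \cite{Se} treated cuspidal representations in odd residual characteristic. We know of no earlier comparison for general irreducible representations, nor of one in positive characteristic beyond \cite{CG}. Here we treat every irreducible representation, every $D$ and every $K/F$.

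\medskip
The method is as follows. Let $\tau$ be a conjugate self-dual discrete series. The holomorphic sections of the family of representations induced from unramified twists of $\tau\otimes\dots\otimes\tau$ carry an action of a graded Hecke algebra. Their coinvariants under the period subgroup form a module $\cM$, which determines the multiplicity of every Langlands quotient built from $\tau$. The geometric lemma only bounds the graded pieces of $\cM$. We determine $\cM$ itself, and find that it depends on the fields, on $D$ and on $\tau$ only through one number equal to $0$ or $1$.

Several tools are borrowed. The orbit integrals and their functional equations are local forms of the intertwining periods of Jacquet, Lapid and Rogawski \cite{JLR}. The analysis in rank two is close to \cite{Ma2}. The passage from Hecke modules to representations imitates Kang, Kashiwara and Kim \cite{KKK}. Close local fields were first applied to distinction by Aizenbud, Avni and Gourevitch \cite{AAG}. For the pair $(\GL_{2n},\mathrm{Sp}_{2n})$, Shtotland \cite{Sh} has described an analogous Iwahori--Hecke module by different means.

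\medskip
Section \ref{s:prelim} fixes notation and Section \ref{s:orbits} describes the orbits in flag varieties. In Section \ref{s:line} we prove the following result, which is of interest already for $D=F$. Let $\Lambda$ be $\Z$ or $\frac12+\Z$. A multisegment $\fa$ in $\Lambda$ defines an irreducible representation $L_\tau(\fa)$ (Notation \ref{n:seg}). Let $\varepsilon(\tau,\Lambda)\in\{0,1\}$ be the multiplicity of $L_\tau([0])=\tau$ if $\Lambda=\Z$, and that of $L_\tau([-\frac12,\frac12])$ otherwise.

\begin{theoA}
The number $\mult(L_\tau(\fa))$ depends only on $\fa$ and on $\varepsilon(\tau,\Lambda)$. It does not otherwise depend on $K/F$, $D$ or $\tau$.
\end{theoA}

In Section \ref{s:discrete} we use Theorem A to carry the theorem of Beuzart-Plessis over to positive characteristic, including characteristic $2$.

\begin{theoB}
For every discrete series representation $\tau$ of $\GL_\mu(\Delta)$ we have $\mult(\tau)=\mult(\tau^\sharp)\leq1$.
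\end{theoB}

An irreducible representation is a product $\pi=\times_\cL\,\pi_\cL$ indexed by cuspidal lines. Write $\pi^*$ for the contragredient of the Galois conjugate of $\pi$. Let $\kappa$ be a character of $K^\times$ extending the quadratic character of $F^\times$ attached to $K/F$. Call a line $\cL$ \emph{exceptional} if $d$ is even and $\cL$ contains a cuspidal representation $\rho$ of $\GL_r(\Delta)$ with $r$ odd and $\rho^\sharp$ distinguished. Put $\kappa_\cL=\kappa\circ\det$ if $\cL$ is exceptional, and $\kappa_\cL=1$ otherwise. Section \ref{s:conclusion} proves:

\begin{theoC}
An irreducible representation $\pi$ of $\GL_\mu(\Delta)$ is distinguished if and only if $\pi^*\simeq\pi$ and, for every line $\cL=\cL^*$ of its support, the representation $\pi_\cL^\sharp\otimes\kappa_\cL$ of the split group is distinguished. In that case $\mult(\pi)=1$.
\end{theoC}

The simpler statement $\mult(\pi)=\mult(\pi^\sharp)$ follows under the mild conditions of Corollary \ref{c:sep}. Without such conditions it is false, for every $d\geq2$ (Proposition \ref{p:counter}).

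\section{Notation and preliminary results.}\label{s:prelim}

\begin{nota}
Let $\sigma$ generate $\mathrm{Gal}(K/F)$, let $\varpi$ be a uniformizer of $F$, and let $e=(2,d)$, so that $D_K=D\otimes_FK\simeq\Mat_e(\Delta)$. The group $G_k=\GL_k(\Delta)$ is the automorphism group of a right $D_K$-module $V$ of length $k$. By Galois descent, $V$ has a $\sigma$-semilinear involution, again written $\sigma$, if and only if $e\mid k$. This involution is unique up to conjugacy, and its centralizer is $H_k\simeq\GL_{k/e}(D)$. If $e\nmid k$ we put $\mult(\pi)=0$ for every representation $\pi$ of $G_k$.

For any $k$, conjugation by a semilinear bijection of $V$ defines $\pi^\sigma$, and $\pi^*$ is its contragredient. The map $\sharp$ commutes with $*$ and with twists by characters. We write $\times$ for normalized parabolic induction and $\nu=|\mathrm{Nrd}|_K$.
\end{nota}

\begin{nota}\label{n:seg}
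We use the classification of \cite{Ze}, \cite{Ta}; see \cite{BHLS}, \cite{MS} for arbitrary characteristic. A cuspidal representation $\rho$ determines a positive power $\nu_\rho$ of $\nu$ such that $\rho\times\rho\nu_\rho$ is reducible. Every discrete series is the unique irreducible quotient $\tau=\St_k(\rho)$ of some $\rho\nu_\rho^{(1-k)/2}\times\dots\times\rho\nu_\rho^{(k-1)/2}$. Its Jacquet modules are zero or are obtained by cutting this segment into consecutive pieces, listed from the top down. Put
$$\nu_\tau=\nu_\rho^k,\qquad \tau[x]=\tau\nu_\tau^x,\qquad \tau[i,j]=\St_{k(j-i+1)}(\rho)\,\nu_\tau^{(i+j)/2}\quad(j-i\in\Z_{\geq0}).$$
For a multisegment $\fa=[i_1,j_1]+\dots+[i_t,j_t]$ with $i_a+j_a$ non-increasing, let $S_\tau(\fa)=\tau[i_1,j_1]\times\dots\times\tau[i_t,j_t]$, and let $S^{\rm op}_\tau(\fa)$ be the product in the reverse order. We shall use the following facts.
\begin{enumerate}
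\item[(a)] $S_\tau(\fa)$ has a unique irreducible quotient $L_\tau(\fa)$, which is the image of every non-zero map $S_\tau(\fa)\to S_\tau^{\rm op}(\fa)$. The $S_\tau(\fa)$ are linearly independent in the Grothendieck group.
\item[(b)] $\tau\times\tau$ is irreducible. The representation $\tau[i]\times\tau[i+1]$ is a non-split extension, with subrepresentation $L_\tau([i+1]+[i])$ and quotient $\tau[i,i+1]$. In $\tau[i+1]\times\tau[i]$ their positions are exchanged.
\item[(c)] $\tau[i,j]$ is the quotient of $\tau[i]\times\dots\times\tau[j]$ by the sum of the subrepresentations obtained by replacing two consecutive factors with the subrepresentation in (b). For cuspidal $\tau$ this holds because the cuspidal Jacquet module of that quotient has length one. The general case follows by transitivity.
\item[(d)] $\nu_{\tau^\sharp}=\nu_\tau$ and $L_\tau(\fa)^\sharp=L_{\tau^\sharp}(\fa)$.
\end{enumerate}
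A \emph{cuspidal line} is a set $\cL=\{\rho[i]:i\in\Z\}$ with $\rho$ cuspidal. Every irreducible $\pi$ is the product, in any order, of irreducible representations $\pi_\cL$ supported on distinct lines. If $\cL^*=\cL$, then $\cL=\{\rho[i]:i\in\Lambda\}$ for a unique $\rho\simeq\rho^*$ and a unique $\Lambda\in\{\Z,\frac12+\Z\}$, and $\pi_\cL=L_\rho(\fa)$ for a multisegment $\fa$ in $\Lambda$.
\end{nota}

Let $\tau$ be a unitary discrete series. Realize all the $\tau[x_1]\times\tau[x_2]$ on one space, by restriction to the standard maximal compact subgroup. Let
$$A(z):\tau[x_1]\times\tau[x_2]\to\tau[x_2]\times\tau[x_1],\qquad z=x_1-x_2,$$
be the standard intertwining operator \cite[IV.1]{Wa}. Then $A(-z)A(z)$ is a scalar $\beta(z)$.

\begin{lem}\label{l:inter}
The operator $A$ is holomorphic at the non-zero integers. On $\Z$, the function $\beta$ has a double pole at $0$, simple zeros at $\pm1$, and no other zero or pole. The images of $A(1)$ and $A(-1)$ are the irreducible subrepresentations of their targets. Near $\Z$ there is a function $\alpha(z)$, equal to $(z+1)/z$ times an invertible holomorphic function, such that $R=\alpha^{-1}A$ satisfies $R(-z)R(z)=1$ and $R(0)=1$.
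\end{lem}

\begin{proof}
For cuspidal $\rho$, the operator $A_\rho$ is holomorphic at real $z\neq0$ \cite[IV.1]{Wa}. By Silberger's formula (\cite{Si}, see \cite[Proposition 1.6]{He}), the real zeros and poles of $\beta_\rho$ are a double pole at $0$ and simple zeros at $\pm1$.

For $\tau=\St_k(\rho)$, the operator $A(z)$ is a restriction of a product of the operators $A_\rho(kz+a-b)$, $1\leq a,b\leq k$. So it is holomorphic at non-zero integers. The order of $\beta$ at an integer $z$ is $g(kz+1)-2g(kz)+g(kz-1)$, where $g(y)=\max(k-|y|,0)$. This gives the second assertion. The operators $A(\pm1)$ are non-zero and their products vanish, so (b) gives the third.

As $\tau\times\tau$ is irreducible, the leading coefficient of $A$ at $0$ is a scalar $c$. Hence the pole of $A$ is simple and $\beta(z)\sim-c^2/z^2$. Take $\alpha=1$ near positive integers, $\alpha=\beta$ near negative integers, and $\alpha=cz^{-1}(-z^2\beta(z)/c^2)^{1/2}$ near $0$.
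\end{proof}

The next lemma is Flicker's argument \cite{Fl}. We recall it to show that it works in every characteristic.

\begin{lem}\label{l:GK}
Let $\pi$ be a distinguished irreducible representation of $G_k$. Assume that $\pi$ is a twist of a unitary representation, or that $D=F$. Then $\mult(\pi)=1$ and $\pi^*\simeq\pi$.
\end{lem}

\begin{proof}
Write $H=H_k$. The double coset $HgH$ is determined by the $H$-conjugacy class of $x=g\sigma(g)^{-1}$. For $\sigma(g)^{-1}$ the corresponding element is $x'=g^{-1}xg$. Since $\sigma$ inverts $x$ and $x'$, the $K$-space $\{y\in\Mat_k(\Delta):xy=yx'\}$ is $\sigma$-stable. It contains the invertible element $g$, so by Zariski density it meets $H$. Thus $g\mapsto\sigma(g)^{-1}$ preserves every double coset.

By \cite[Theorems 6.13 and 6.15]{BZ}, this map fixes every bi-$H$-invariant distribution. The Gelfand--Kazhdan criterion then gives $\mult(\pi)\mult(\pi^\vee)\leq1$, with $\pi^\vee\simeq\pi^\sigma$ in case of equality. It remains to see that $\pi^\vee$ is distinguished. In the first case the central character is trivial on $F^\times$, so $\pi$ is unitary and $\pi^\vee\simeq\overline\pi$. In the second, $\pi^\vee$ is the twist of $\pi$ by $g\mapsto{}^tg^{-1}$, which preserves $H$.
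\end{proof}

\section{Orbits in flag varieties.}\label{s:orbits}

\begin{nota}
Let $V$ be a $D_K$-module with involution $\sigma$, and let $G\supset H$ be the corresponding groups. Consider flags of submodules $\cV=(0=V_0\subset\dots\subset V_N=V)$ whose successive quotients have fixed lengths $k_1,\dots,k_N$. A representation induced from a smooth representation $\xi$ of $\prod G_{k_a}$ is the space of sections of an equivariant sheaf on this flag variety. For an $H$-orbit $O$, let $\xi_O$ be the space of compactly supported sections over $O$. We write $\mathrm H_j(H,\cdot)$ for the left derived functors of the functor $X\mapsto X_H$ of coinvariants.
\end{nota}

The following is the usual geometric lemma (compare \cite{JLR}, \cite{Of}), in a form valid in characteristic $2$.

\begin{lem}\label{l:geom}
Each flag has a decomposition $V=\bigoplus_{a,b}V_{ab}$ with $\sigma V_{ab}=V_{ba}$ and $V_c=\bigoplus_{a\leq c,\,b}V_{ab}$. The matrix $(k_{ab})$ of the lengths of the $V_{ab}$ depends only on the orbit $O$ of the flag, and determines it. Let $M_O=\prod\mathrm{Aut}(V_{ab})$, and let $r_O$ be the normalized Jacquet functor from $\prod G_{k_a}$ to $M_O$, each row being ordered by increasing $b$. Then
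$$\mathrm H_j(H,\xi_O)\simeq\mathrm H_j(M_O^\sigma,r_O\xi),\qquad M_O^\sigma\simeq\prod_aH_{k_{aa}}\times\prod_{a<b}G_{k_{ab}},$$
naturally in $\xi$. For $j=0$ the isomorphism is integration over $O$.
\end{lem}

\begin{proof}
For $a\leq b$ choose a complement $V_{ab}$ of $(V_{a-1}\cap\sigma V_b)+(V_a\cap\sigma V_{b-1})$ in $V_a\cap\sigma V_b$. By descent it can be taken $\sigma$-stable if $a=b$. Put $V_{ba}=\sigma V_{ab}$. Two such decompositions with the same lengths are related by an element of $H$. This proves the first two assertions.

The stabilizer of the flag in $H$ is $M_O^\sigma\ltimes(1+\mathfrak r^\sigma)$, where $\mathfrak r$ is the sum of the $\Hom(V_{a'b'},V_{ab})$ with $a\leq a'$, $b\leq b'$ and $(a,b)\neq(a',b')$. The involution sends the blocks with $a=a'$ into the nilradical attached to the flag. So $1+\mathfrak r^\sigma$ maps onto the unipotent radical defining $r_O$.

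The normalizations of induction and of $r_O$ together give the square root of the modulus character of $\mathfrak r\oplus\mathfrak r'$, where $\mathfrak r'$ is the sum of the blocks with $a<a'$, $b>b'$. Since $\sigma$ exchanges $\mathfrak r'$ with its opposite, the modulus character of $\mathfrak r'$ is trivial on $M_O^\sigma$. That of $\mathfrak r=\mathfrak r^\sigma\otimes K$ is the square of that of $\mathfrak r^\sigma$. The formula now follows from Shapiro's lemma and the exactness of unipotent coinvariants.
\end{proof}

\begin{nota}\label{n:height}
Let $\mathfrak p_\cV$ be the algebra of endomorphisms preserving $\cV$. Put
$$\dist(\cV,\cV')=\dim\mathfrak p_\cV/(\mathfrak p_\cV\cap\mathfrak p_{\cV'}),\qquad \hgt(\cV)=\dist(\cV,\sigma\cV).$$
The function $\dist$ is symmetric and satisfies the triangle inequality. It is the dimension of the Schubert cell describing the relative position of the two flags. Hence the sets $\{\hgt\geq y\}$ are open, and each $H$-orbit is open and closed in its level set of $\hgt$. This filters the induced representation, with the $\xi_O$ as graded pieces.
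\end{nota}

The homological argument in the next lemma is that of Blanc and Delorme \cite{BD}.

\begin{lem}\label{l:open}
Let $\xi$ be an irreducible representation of $G_k$. Let $\cP$ be the space of germs at $x=0$ of holomorphic sections of $\xi\nu^{x_1}\times\xi^*\nu^{x_2}$, and $\cP^\circ$ the subspace of those supported on the open orbit. Then $\cP^\circ_H$ is isomorphic to the ring $\cO(Z)$ of germs on the line $Z=\{x_1+x_2=0\}$, and $\cP_H^\circ\to\cP_H$ is injective. Moreover $\xi\times\xi^*$ is distinguished.
\end{lem}

\begin{proof}
The open orbit has $k_{12}=k$, so Lemma \ref{l:geom} gives $\cP_H^\circ\simeq\cO(Z)$. Every other orbit has $k_{11}>0$. The element acting by $\varpi$ on $V_{11}$ and by $1$ on the other summands is central in $M_O^\sigma$, so it acts trivially on homology. On the Jacquet module it acts as a non-constant exponential in $x_1$ times a fixed operator satisfying a polynomial equation.

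Hence a non-zero function $g(x_1)$ kills $\mathrm H_0$ and $\mathrm H_1$ of $\cP/\cP^\circ$. As $\cO(Z)$ has no $g$-torsion, it injects into $\cP_H$. Multiplication by $g$ then gives a non-zero map $\cP_H\to\cO(Z)$. Dividing by a power of $x_1$ makes it surjective, and its value at $0$ is a non-zero invariant form on $\xi\times\xi^*$.
\end{proof}

\begin{prop}\label{p:lines}
Let $\pi=\times_\cL\,\pi_\cL$ be irreducible. If $\pi_{\cL^*}\simeq(\pi_\cL)^*$ for every $\cL\neq\cL^*$, then
$$\mult(\pi)=\prod_{\cL=\cL^*}\mult(\pi_\cL).$$
Otherwise $\mult(\pi)=0$.
\end{prop}

\begin{proof}
First, a line $\cL$ supporting a distinguished irreducible representation satisfies $\cL^*=\cL$. Indeed that representation is a quotient of a product of elements $\rho_a$ of $\cL$. By Lemmas \ref{l:geom} and \ref{l:GK}, $\rho_1^*$ is one of the $\rho_a$.

Now apply Lemma \ref{l:geom} to $\pi=\pi_{\cL_1}\times\dots\times\pi_{\cL_N}$. An orbit carries an invariant form only if $k_{ab}\neq0$ implies $\cL_b=\cL_a^*$. At most one orbit has this property, and it gives the stated value as an upper bound. For the lower bound, place dual lines next to each other and group each such pair into one factor. This factor is distinguished by Lemma \ref{l:open}. The closed orbit of $\sigma$-stable flags of the coarser type then provides enough invariant forms.
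\end{proof}

\section{Conditions of distinction on a cuspidal line.}\label{s:line}

In this section $\tau\simeq\tau^*$ is a discrete series of $G_r$; it is automatically unitary. We fix $\Lambda\in\{\Z,\frac12+\Z\}$ and write $\varepsilon=\varepsilon(\tau,\Lambda)$, which is $0$ or $1$ by Lemma \ref{l:GK}. We say that \emph{fixed points are allowed} when $\Lambda=\Z$ and $\varepsilon=1$.

\subsection{Action of the graded Hecke algebra.}

\begin{nota}
Fix $N\geq1$ and an $S_N$-orbit $\Omega\subset\Lambda^N$. Let $\cO$ be the ring of germs along $\Omega$ of holomorphic functions of $x\in\C^N$. For a linear subspace $Z$, let $\cO(Z)$ be the ring of their restrictions to $Z$; it is zero if $Z\cap\Omega=\emptyset$. Between maps with values in $\cO(Z)$ or in a localization of it, $\doteq$ means equality up to a fixed unit of $\cO(Z)$. The symmetric polynomial
$$Q=\prod_{a\neq b}(x_a-x_b-1)$$
does not vanish at the origin, so it is not a zero divisor in any $\cO(Z)$.

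Realize the representations $\tau[x_1]\times\dots\times\tau[x_N]$ on one space $I$. Then $\cP=I\otimes\cO$ is a smooth $\cO$-linear representation of $G_{Nr}$. Put $H=H_{Nr}$ and $\cM=\cP_H$. If $e\nmid Nr$, put $\cM=0$; in that case $N$ is odd and fixed points are not allowed.
\end{nota}

Let $s_a$ be the transposition $(a,a+1)$, and put
$$\partial_a=\frac{1-s_a}{x_a-x_{a+1}},\qquad t_a=s_a+\partial_a .$$
The graded Hecke algebra $\HH$ is the subalgebra of $\C(x)\rtimes S_N$ generated by $\C[x]$ and the $t_a$. The $t_a$ satisfy the Coxeter relations of $S_N$, and $Q$ is central in $\HH$.

Let $R_a$ be the operator $R$ of Lemma \ref{l:inter} acting on the factors $a$ and $a+1$. These operators satisfy the braid relations, so
$$(s_af)(x)=R_a(x_{a+1}-x_a)f(s_ax)$$
defines a semilinear action of $S_N$ on $\cP[1/Q]$, commuting with $G_{Nr}$. Since $R(0)=1$, the $\partial_a$ preserve $\cP[1/Q]$. With $z=x_a-x_{a+1}$ we have
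\begin{equation}\label{e:t}
t_a=\frac{z-1}{z}\,s_a+\frac1z .
\end{equation}
The only pole of $s_a$ is a simple one at $z=1$, so $t_a$ preserves $\cP$. Thus $\HH$ acts on $\cP$ and on $\cM$. Our aim is to compute this $\HH$-module.

\subsection{Integrals over orbits.}

Assume $e\mid Nr$. For an involution $w\in S_N$, let $O_w$ be the orbit with $k_{a,w(a)}=r$ for all $a$, when it exists, and put
$$Z_w=\{x:x_{w(a)}=-x_a\text{ for all }a\}.$$
Call $w$ \emph{allowed} if it has no fixed point, or if fixed points are allowed. Rescale $\dist$ so that flags in relative position $u\in S_N$ are at distance $l(u)$, the length of $u$. Then $\hgt=l(w)$ on $O_w$. Let $\cP^{\geq y}$ and $\cP^{>y}$ consist of the sections supported in $\{\hgt\geq y\}$ and $\{\hgt>y\}$.

\begin{lem}\label{l:graded}
Integration over the orbits $O_w$ gives an $\cO$-linear isomorphism
$$(\cI_w)_w:(\cP^{\geq y}/\cP^{>y})_H\longrightarrow\bigoplus_{w\ \mathrm{allowed},\ l(w)=y}\cO(Z_w).$$
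\end{lem}

\begin{proof}
The argument on segments is like one in \cite{Gu}. Work at a point $\bi\in\Omega$, and write $\tau=\St_k(\rho)$. The exponents of $\tau[i]$ with respect to $\rho$ form a segment $B_i$ of length $k$ centred at $ki$. For $i\in\Lambda$ these segments are pairwise disjoint, and $-B_i=B_{-i}$. For an orbit $O$, the Jacquet module $r_O$ is zero or cuts $B_{i_a}$, from the top down, into pieces $B_{a1},\dots,B_{aN}$.

Suppose that the coinvariants are non-zero. The element acting by $\varpi$ on $V_{ab}+V_{ba}$ and by $1$ elsewhere is central in $M_O^\sigma$. It acts by a function whose value at $\bi$ must be $1$. Taking absolute values gives $B_{ba}=-B_{ab}$. In particular $k_{ab}\neq0$ forces $i_b=-i_a$.

Let $b$ be minimal with $k_{1b}\neq0$. Then $B_{1b}$ contains the top of $B_{i_1}$, so $B_{b1}$ contains the bottom of $B_{i_b}$. Being the first piece of its row, it also contains the top. Hence $k_{1b}=r$. Removing the indices $1,b$ and repeating, we get $O=O_w$ with $\bi\in Z_w$.

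For such an orbit, the same central elements force the equations of $Z_w$. Modulo these equations the unramified twist is trivial on $M_O^\sigma$. So the coinvariants are $(\tau^{\otimes N})_{M_O^\sigma}\otimes\cO(Z_w)$. The first factor has dimension $1$ if $w$ has no fixed point or $\tau$ is distinguished, and is zero otherwise. Finally, a fixed point $a$ forces $i_a=0$, hence $\Lambda=\Z$.
\end{proof}

\begin{lem}\label{l:step}
Let $w$ be allowed, and suppose that $w'=s_aws_a$ has length $l(w)-2$. For $f\in\cP^{\geq l(w)}$ we have $t_af\in\cP^{\geq l(w')}$ and $s_af\in\cP^{\geq l(w')}[1/Q]$. With $z=x_a-x_{a+1}$,
$$\cI_{w'}(t_af)\doteq s_a\,\cI_w(f),\qquad \cI_{w'}(s_af)\doteq s_a\Bigl(\frac z{z+1}\,\cI_w(f)\Bigr).$$
\end{lem}

\begin{proof}
The value of $s_af$ at a flag depends only on the values of $f$ at the flags which differ from it at most at step $a$. These flags are at distance $\leq1$ from it, so their heights differ from its height by at most $2$. This proves the first assertion.

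Let $\cV'\in O_{w'}$, with summands $W_b=V_{b,w'(b)}$. The hypothesis means that $w'(a)<w'(a+1)$ and $(w'(a),w'(a+1))\neq(a,a+1)$. Exchanging the order of $W_a$ and $W_{a+1}$ gives a flag $\cV\in O_w$. Put $U=1+\Hom(W_{a+1},W_a)$. Among the flags differing from $\cV'$ at most at step $a$, those outside $U\cV$ are at distance $<1$ from $\cV'$. They have height $<l(w)$, so $f$ vanishes there. In particular $f(\cV')=0$. By \eqref{e:t} and Lemma \ref{l:inter}, $(t_af)(\cV')$ is therefore a unit times the standard intertwining integral of $f(s_ax)$ over $U\cV$, and this integral has compact support.

Compare the stabilizers $H_\cV$ and $H_{\cV'}$, described in the proof of Lemma \ref{l:geom}. They have the same reductive part. The algebra $\mathfrak r$ of $\cV'$ is that of $\cV$ plus the two blocks $\Hom(W_{a+1},W_a)$ and $\Hom(W_{w'(a+1)},W_{w'(a)})$, which $\sigma$ exchanges. The second block lies in the nilradical attached to the flag with step $a$ omitted. So $H_\cV\subset H_{\cV'}$, and the integral over $U\cV$ is the integral over $H_{\cV'}/H_\cV\simeq U$. Integrating further over $H/H_{\cV'}$ gives the integral over $O_w$. This is the first formula. The second follows from \eqref{e:t}, since $f$ vanishes on $O_{w'}$.
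\end{proof}

\subsection{Case where $N=2$.}

Let $Z=\{x_1+x_2=0\}$ and $\Omega=\{(i,-i),(-i,i)\}$ with $i\in\Lambda$. Define
$$p=\begin{cases}x_1&\text{if }\Lambda=\Z,\ \varepsilon=1,\\1&\text{otherwise,}\end{cases}\qquad\qquad
\gamma=\begin{cases}2x_1+1&\text{if }\Lambda=\frac12+\Z,\ \varepsilon=1,\\1&\text{otherwise.}\end{cases}$$

\begin{lem}\label{l:two}
There is an $\cO$-linear isomorphism $\lambda_2:\cM\to\cO(Z)$ with the following properties.
\begin{enumerate}
\item[(i)] $\lambda_2\doteq p\,\cI_{(12)}$ on $\cP^{\geq1}$.
\item[(ii)] If fixed points are allowed and $i=0$, the value of $\lambda_2$ at $0$ is a non-zero multiple of the closed orbit integral $\cI_{\rm id}$.
\item[(iii)] $(\gamma^{-1}\lambda_2)\circ s_1\doteq s_1\circ(\gamma^{-1}\lambda_2)$ on $\cM[1/Q]$.
\end{enumerate}
Moreover exactly one of $\tau[-\frac12,\frac12]$ and $L_\tau([\frac12]+[-\frac12])$ is distinguished.
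\end{lem}

\begin{proof}
By Lemmas \ref{l:open} and \ref{l:graded}, the open orbit gives an injection $\cO(Z)\to\cM$. It is bijective unless fixed points are allowed and $i=0$. In that case its cokernel is $\C$, detected by $\cI_{\rm id}$. The fibre of $\cM$ at $0$ is then $(\tau\times\tau)_H$, which has dimension $1$ by Lemma \ref{l:GK}. So $\cM$ is cyclic by Nakayama's lemma. The action of the centre shows that $x_1+x_2$ kills $\cM$. Hence $\cM$ is free of rank one over $\cO(Z)$, and the open orbit contributes $x_1\cM$. This proves (i) and (ii).

If $i\neq\pm\frac12$, then $Q$ and $\gamma$ are units and $s_1$ is a semilinear automorphism of $\cM$. This gives (iii).

Let $i=\frac12$, and write $\cM_\pm$ for the component of $\cM$ at $\pm(\frac12,-\frac12)$. The operator $A$ induces maps $A_+:\cM_+\to\cM_-$ and $A_-:\cM_-\to\cM_+$. Their composite has a simple zero. So one of them is bijective and the other vanishes to order one. Each of $\tau[\pm\frac12]\times\tau[\mp\frac12]$ has a unique invariant form up to scalars.

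If $A_-$ is bijective, the form on $\tau[\frac12]\times\tau[-\frac12]$ is non-zero on the image $\tau[-\frac12,\frac12]$ of $A(-1)$. So this subrepresentation is distinguished, and the quotient $L_\tau([\frac12]+[-\frac12])$ is not. If $A_+$ is bijective, the same argument gives the opposite conclusions. This proves the last assertion, and shows that $A_+$ is bijective exactly when $\varepsilon=0$. On $\cM_+$, the operator $s_1$ is a unit times $A_+$. Hence $s_1\cM_+=\gamma\cM_-$, which is (iii).
\end{proof}

\subsection{Explicit form of the module $\cM$.}

\begin{nota}
Let $\bn$ be a composition of $N$ into parts equal to $1$ or $2$. Let $w_\bn$ be the involution which transposes the two elements of each part $2$, and write $Z_\bn=Z_{w_\bn}$. Call $\bn$ allowed if $w_\bn$ is. Let $p_\bn$ and $\gamma_\bn$ be the products of the functions $p$ and $\gamma$ of the parts equal to $2$.

For allowed $\bn$, view $\cP$ as induced from the Levi subgroup of type $\bn$. Apply $\lambda_2$ to each part $2$, and an invariant form on $\tau$ to each part $1$. Then integrate over the closed orbit of $\sigma$-stable flags of this coarser type. This defines a surjective $\cO$-linear map
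$$\lambda_\bn:\cM\to\cO(Z_\bn).$$
\end{nota}

The flags lying over that closed orbit have height $\leq l(w_\bn)$, with equality only on $O_{w_\bn}$. So Lemma \ref{l:two}(i) and integration in stages give
\begin{equation}\label{e:lead}
\lambda_\bn\doteq p_\bn\,\cI_{w_\bn}\quad\text{on }\cP^{\geq l(w_\bn)}.
\end{equation}

\begin{prop}\label{p:detect}
An element $v$ of $\cM[1/Q]$ is zero if $\lambda_\bn(hv)=0$ for all $h\in\HH$ and all allowed $\bn$. The module $\cM$ embeds in $\cM[1/Q]$, and its image is the set of $v$ such that $\lambda_\bn(hv)\in\cO(Z_\bn)$ for all such $h$ and $\bn$.
\end{prop}

\begin{proof}
Let $w$ be an allowed involution which is not of the form $w_\bn$. Choose $a$ with $w(a)-a$ maximal, and as large as possible subject to this. Then $w(a)\geq a+2$ and $w(a+1)<w(a)$, so $l(s_aws_a)=l(w)-2$. Repeating this step and using Lemma \ref{l:step} and \eqref{e:lead}, we find for every allowed $w$ an allowed $\bn$, an element $h\in\HH$ and $u\in S_N$ with $uZ_w=Z_\bn$ and
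\begin{equation}\label{e:tri}
\lambda_\bn(hf)\doteq p_\bn\cdot u\,\cI_w(f)\qquad(f\in\cP^{\geq l(w)}).
\end{equation}

Let $q$ be $0$ or a power of $Q$. It suffices to show that an element $v\in\cM$ with $\lambda_\bn(hv)\in q\,\cO(Z_\bn)$ for all $h$ and $\bn$ lies in $q\cM$. Suppose that $v$ is the class of $f\in\cP^{\geq y}$. On $Z_\bn$, the function $p_\bn$ is a product of non-zero linear forms, and $Q$ is a product of affine forms which do not vanish at the origin. So they are coprime in each local ring. By \eqref{e:tri}, $\cI_w(f)\in q\,\cO(Z_w)$ for every allowed $w$ of length $y$.

By Lemma \ref{l:graded}, $v=qv'+v''$ with $v''$ the class of an element of $\cP^{>y}$. Since $q$ is central, $v''$ satisfies the same hypothesis as $v$. The height takes finitely many values, so we conclude by induction.
\end{proof}

\begin{lem}\label{l:rel}
The following relations hold on $\cM[1/Q]$, for allowed compositions.
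\begin{enumerate}
\item[(i)] If $\bn'$ is obtained from $\bn$ by splitting a part $2$ into $1,1$, then $\lambda_{\bn'}\doteq\lambda_\bn|_{Z_{\bn'}}$.
\item[(ii)] If $u$ transposes the two elements of a part $2$, then $(\gamma_\bn^{-1}\lambda_\bn)\circ u\doteq u\circ(\gamma_\bn^{-1}\lambda_\bn)$.
\item[(iii)] Let $\bn'$ be obtained by exchanging two adjacent parts, not both equal to $1$, and let $u$ be the corresponding block permutation. Then $\lambda_{\bn'}\circ u\doteq u\circ\lambda_\bn$.
\end{enumerate}
\end{lem}

\begin{proof}
By integration in stages we may assume that $\bn$ consists only of the parts concerned. Then (i) and (ii) are in Lemma \ref{l:two}.

For (iii), let $w$ be the longest element of $S_N$, where $N=3$ or $4$. If $N=4$, put $u_1=s_2s_1$, $u_2=s_2s_3$ and $\bn_1=\bn_2=(2,2)$. If $N=3$, put $u_1=s_1$, $u_2=s_2$, $\bn_1=(1,2)$ and $\bn_2=(2,1)$. In both cases $u_2u_1^{-1}$ is the block permutation. So we must compare the two $\cO$-linear maps
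$$u_k^{-1}\circ\lambda_{\bn_k}\circ u_k:\cM[1/Q]\to\cO(Z_w)[1/Q]\qquad(k=1,2).$$
No $Z_{w'}$ with $w'\neq w$ contains $Z_w$. By Lemma \ref{l:graded}, such a map is therefore determined by its restriction to $\cP^{\geq l(w)}$. We compute this restriction with Lemma \ref{l:step} and \eqref{e:lead}.

For $N=4$ it is, up to a unit, $p(x_1)p(x_2)\,\cI_w$ times the product of $z/(z+1)$ over two values of $z$. These values are $x_1-x_2$ and $x_1-x_3$ for $u_1$, and $x_3-x_4$ and $x_2-x_4$ for $u_2$. They coincide on $Z_w$. For $N=3$ the restriction is $p(x_1)\,\cI_w\cdot z/(z+1)$, with $z=x_1-x_2$ or $z=x_2-x_3$. These also coincide on $Z_w$.
\end{proof}

\begin{nota}
Let $\bn_0$ be $(2,\dots,2)$ or $(2,\dots,2,1)$, according to the parity of $N$, and write $Z_0=Z_{\bn_0}$. The centralizer $C$ of $w_{\bn_0}$ acts on $Z_0$ as the group of signed permutations of $x_1,x_3,\dots,x_{2\lfloor N/2\rfloor-1}$. It is transitive on $Z_0\cap\Omega$. Put
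$$\mathcal U=\C[x]\otimes_{\C[x]^{S_N}}\cO(Z_0)^C[1/Q],$$
with $\HH$ acting on the first factor. For each $\bn$, let $u_\bn$ be the block permutation which moves the parts $1$ to the end without changing their order or that of the parts $2$. Then $u_\bn Z_\bn\subset Z_0$. Define $\res_\bn:\mathcal U\to\cO(Z_\bn)[1/Q]$ by $\res_\bn(g\otimes\phi)=g\cdot(\phi\circ u_\bn)$.
\end{nota}

\begin{theo}\label{t:module}
If $\bn_0$ is not allowed, then $\cM=0$. Otherwise $\cM$ is isomorphic, as an $\HH$-module, to
$$\bigl\{\phi\in\mathcal U:\ \gamma_\bn\res_\bn(h\phi)\in\cO(Z_\bn)\ \text{ for all }h\in\HH\text{ and all allowed }\bn\bigr\}.$$
In particular the $\HH$-module $\cM$ depends only on $\Omega$ and $\varepsilon$.
\end{theo}

\begin{proof}
If $\bn_0$ is not allowed, or if $Z_0\cap\Omega=\emptyset$, then $\cM=0$ by Lemma \ref{l:graded}. Assume that neither holds. The function $\gamma_{\bn_0}$ is invertible in $\cO(Z_0)[1/Q]$, so
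$$\lambda=\gamma_{\bn_0}^{-1}\lambda_{\bn_0}:\cM[1/Q]\to\cO(Z_0)[1/Q]$$
is surjective.

\smallskip
\emph{Step 1: after multiplication by a unit, $\lambda$ is $C$-equivariant.} By Lemma \ref{l:rel}(ii) and (iii), we have $\lambda\circ u=c_u\cdot(u\circ\lambda)$ for $u\in C$. Here $c_u\in\cO(Z_0)^\times$ and $c_{uu'}=c_u\,u(c_{u'})$.

Let $u$ act on $Z_0$ as a reflection, with mirror $Y$. Then $u$ is a product of one or two transpositions $(a,b)$ such that $x_a=x_b$ on $Y$. Since the $\partial_a$ preserve $\cP[1/Q]$, we have $(a,b)f-f\in(x_a-x_b)\cP[1/Q]$ for all $f$. So $\lambda(uv)$ and $\lambda(v)$ agree on $Y$, and therefore $c_u=1$ on $Y$.

Fix $\bi\in Z_0\cap\Omega$. Its stabilizer in $C$ is generated by reflections, so the character $u\mapsto c_u(\bi)$ of this stabilizer is trivial. Let $1_\bi\in\cO(Z_0)$ be the idempotent at $\bi$. It follows that $\theta=\sum_{u\in C}c_u\,u(1_\bi)$ is a unit. It satisfies $c_u\,u(\theta)=\theta$, so $\theta^{-1}\lambda$ is equivariant. We replace $\lambda$ by $\theta^{-1}\lambda$.

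\smallskip
\emph{Step 2: $\cM[1/Q]\simeq\mathcal U$.} The algebra generated by $\C[x]$ and the $\partial_a$ is the full endomorphism algebra of the free $\C[x]^{S_N}$-module $\C[x]$ (see \cite{De}). It acts on $\cM[1/Q]$. By Morita equivalence,
$$\cM[1/Q]=\C[x]\otimes_{\C[x]^{S_N}}\cM_0,\qquad\text{where }\cM_0=\cM[1/Q]^{S_N}.$$
By Step 1, $\lambda$ maps $\cM_0$ into $\cO(Z_0)^C[1/Q]$. By Lemma \ref{l:rel}(i) and (iii),
\begin{equation}\label{e:res}
\lambda_\bn(v)\doteq\gamma_\bn\cdot(\lambda(v)\circ u_\bn)\qquad(v\in\cM_0).
\end{equation}
Here we use that $\gamma=1$ whenever a composition other than $\bn_0$ is allowed. Since $\HH v=\C[x]v$ for $v\in\cM_0$, formula \eqref{e:res} and Proposition \ref{p:detect} show that $\lambda$ is injective on $\cM_0$.

Every element of $\cO(Z_0)^C$ is a holomorphic function of the elementary symmetric functions of $x_1^2,x_3^2,\dots$. Up to sign, these are restrictions of elementary symmetric functions of $x$. So $\cO^{S_N}\to\cO(Z_0)^C$ is surjective, and $\lambda(\cM_0)$ is an ideal of $\cO(Z_0)^C[1/Q]$. As $\lambda$ is surjective, we can write $1=\sum g_k\lambda(v_k)$ with $g_k\in\C[x]$ and $v_k\in\cM_0$. Averaging over $C$ shows that the ideal contains $1$. Thus $1\otimes\lambda$ is an $\HH$-isomorphism $\cM[1/Q]\to\mathcal U$.

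\smallskip
By \eqref{e:res} and $\C[x]$-linearity, this isomorphism identifies $\lambda_\bn$ with $\gamma_\bn\res_\bn$, up to a unit. Proposition \ref{p:detect} now gives the theorem.
\end{proof}

\subsection{Conditions of distinction.}

Let $E$ be a finite-dimensional right $\HH$-module whose weights, that is, the joint eigenvalues of the $x_a$, lie in $\Omega$. Put $\cF(E)=E\otimes_\HH\cP$. This is a representation of $G_{Nr}$ of finite length.

\begin{prop}\label{p:functor}
For every multisegment $\fa$ whose support is given by $\Omega$, there is a module $E_\fa$, depending only on $\fa$, such that $\cF(E_\fa)\simeq L_\tau(\fa)$.
\end{prop}

\begin{proof}
We first show that $\cF$ is exact, by the argument of \cite{KKK}. The module $\cP$ is flat over $\C[x]$. So $\mathrm{Tor}^\HH_j(X,\cP)=0$ for $j>0$ whenever $X$ is induced from $\C[x]$. The algebra $\HH$ is free over $\C[x]$ on the elements $t_u$, $u\in S_N$. The coefficient of the longest element defines a perfect pairing on it, so coinduced modules are induced. Hence every module embeds in an induced one. Finally $\HH$ has finite global dimension, since its associated graded algebra is $\C[x]\rtimes S_N$. Dimension shifting shows that $\cP$ is flat over $\HH$.

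Next let $E[i,j]$ be the one-dimensional module of weight $\bi=(i,i+1,\dots,j)$ on which every $t_a$ acts by $-1$. By \eqref{e:t}, the value of $(t_a+1)f$ at $\bi$ is $2R_a(1)f(s_a\bi)$. So $\cF(E[i,j])$ is the quotient of $\tau[i]\times\dots\times\tau[j]$ by the sum of the images of the $R_a(1)$. By Lemma \ref{l:inter} and Notation \ref{n:seg}(c), this quotient is $\tau[i,j]$.

Parabolic induction is exact and transitive, so $\cF$ turns induction of Hecke modules into $\times$. Let $S(\fa)$ and $S^{\rm op}(\fa)$ be induced from the $E[i_a,j_a]$, in the two orders. Their images under $\cF$ are $S_\tau(\fa)$ and $S^{\rm op}_\tau(\fa)$.

The simple $\HH$-modules with weights in $\Omega$ are as many as the multisegments with this support (\cite{Ro}, \cite{Lu}). By the linear independence in Notation \ref{n:seg}(a), $\cF$ is thus injective on the Grothendieck group. So it kills no non-zero module.

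The modules $S(\fa)$ and $S^{\rm op}(\fa)$ become isomorphic when the segments are translated by generic complex numbers. By semicontinuity there is a non-zero map $S(\fa)\to S^{\rm op}(\fa)$. Fix one and let $E_\fa$ be its image. Then $\cF(E_\fa)$ is the image of a non-zero map $S_\tau(\fa)\to S_\tau^{\rm op}(\fa)$, which is $L_\tau(\fa)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Coinvariants commute with $E_\fa\otimes_\HH-$, so
$$\mult(L_\tau(\fa))=\dim\,(E_\fa\otimes_\HH\cM).$$
By Theorem \ref{t:module}, the right side depends only on $\fa$ and $\varepsilon$.
\end{proof}

\begin{cor}\label{c:dagger}
Put $\tau^\dagger=L_\tau([0,1]+[-1,0])$. Exactly one of $\tau$ and $\tau^\dagger$ is distinguished.
\end{cor}

\begin{proof}
By Theorem A we may assume that $D=F$ has characteristic $0$ and that $\tau$ is the character $1$ or $\kappa$ of $K^\times$. For $F$ of characteristic $0$, Matringe \cite{Ma1} proved:
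\begin{equation}\label{e:speh}
\parbox{0.85\textwidth}{if $\xi$ is a unitary discrete series of $\GL_k(K)$, the Langlands quotient of $\xi\nu^{1/2}\times\xi\nu^{-1/2}$ is distinguished if and only if $\xi$ is.}
\end{equation}
So $\tau^\dagger$ is distinguished if and only if $\tau[-\frac12,\frac12]$ is. By Lemma \ref{l:two}, this holds if and only if the character $\tau\circ\det$ of $\GL_2(K)$ is not distinguished, that is, if and only if $\tau=\kappa$.
\end{proof}

\section{Conditions of distinction for the discrete series.}\label{s:discrete}

\subsection{A uniform bound for the level of test vectors.}

Write $G=\GL_\mu(\Delta)$ and $H=\GL_m(D)$. Let $\fo_F,\fo_K,\fo_D,\fo_\Delta$ be the rings of integers. Put $\fA=\Mat_m(\fo_D)$, $\fB=\fA\otimes_{\fo_F}\fo_K$ and $U^l=1+\varpi^l\fB$. The dual of $\fB$ for the reduced trace lies in $\varpi^{-1}\fB$. Hence so does every order containing $\fB$.

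The next lemma is a version of the wavefront lemma (see \cite{SV}). What matters here is that its constant is uniform.

\begin{lem}\label{l:wave}
There is an integer $c$, depending only on the valuation of the different of $K/F$, with the following property. If $\pi$ is generated by its $U^l$-fixed vectors, with $l\geq1$, then a non-zero $H$-invariant form on $\pi$ is non-zero on the $U^{l+c}$-fixed vectors.
\end{lem}

\begin{proof}
For two lattices, write $X\approx X'$ if each contains $\varpi^{c'}$ times the other, for some $c'$ bounded in terms of the different. Let $X_0=\fo_D^m\otimes\fo_K\subset V$, so that $\fB=\{b:bX_0\subset X_0\}$. Let $g\in G$ and $X=gX_0$.

Apply the theory of elementary divisors over a maximal order containing $\fo_D\otimes\fo_K$. It gives a decomposition of $V$ into simple modules $V_i$, lattices $Y_i\subset V_i$ and integers $n_i$ such that
$$X\approx\bigoplus Y_i,\qquad\sigma X\approx\bigoplus\varpi^{2n_i}Y_i.$$
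The lattice $X_1=\sum_{a\in\Z}(\varpi^aX\cap\varpi^{-a}\sigma X)$ is $\sigma$-stable, and $X_1\approx\bigoplus\varpi^{n_i}Y_i$.

Write $\fo_K=\fo_F[\zeta]$. The identity $(\zeta-\sigma\zeta)v=(\zeta v+\sigma(\zeta v))-\sigma(\zeta)(v+\sigma v)$ shows that $X_1\approx X_1^\sigma\fo_K$. The group $H$ is transitive on the $\fo_D$-lattices of $D^m$. After replacing $g$ by an element of $Hg$, we may thus assume $X_1\approx X_0$.

Put $B_{ik}=\{b\in\Hom(V_k,V_i):bY_k\subset Y_i\}$. Then
$$g\fB g^{-1}\approx\bigoplus B_{ik},\qquad\fB\approx\bigoplus\varpi^{n_i-n_k}B_{ik},\qquad\sigma(g\fB g^{-1})\approx\bigoplus\varpi^{2(n_i-n_k)}B_{ik}.$$
Each block of the middle sum lies in the first sum or in the last. So there is a bounded $c$ such that $\varpi^c\fB\subset\mathfrak C+\sigma\mathfrak C$, where $\mathfrak C=\fB\cap g\fB g^{-1}$. Since $\sigma y=(y+\sigma y)-y$, we obtain
$$\varpi^c\fB\subset\fA+g\fB g^{-1}.$$

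Let $b\in U^{l+c}$. By Nakayama's lemma we also have $\varpi^c\fB\subset\fA b+g\fB g^{-1}$. So $1-b=ab-gyg^{-1}$ with $a\in\varpi^l\fA$ and $y\in\varpi^l\fB$. This reads $(1+a)bg=g(1+y)$. Thus every coset in $H\backslash G$ has a representative $g$ with $U^{l+c}g\subset HgU^l$.

If $\lambda$ is a non-zero invariant form, there are such a $g$ and a $U^l$-fixed vector $v$ with $\lambda(\pi(g)v)\neq0$. Averaging $\pi(g)v$ over $U^{l+c}$ does not change the value of $\lambda$.
\end{proof}

\subsection{Case where $F$ has positive characteristic.}

\begin{nota}
Suppose that $F$ has positive characteristic. For each large $j$, choose a field $F_j$ of characteristic $0$, a uniformizer $\varpi_j$ and an isomorphism $\fo_F/\varpi^j\simeq\fo_{F_j}/\varpi_j^j$ matching the uniformizers. Choose $\zeta$ as above so that its minimal polynomial is Eisenstein or irreducible modulo $\varpi$. Lifting this polynomial defines a quadratic extension $K_j/F_j$. For large $j$, its different has the same valuation as that of $K/F$.

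Let $D_j$ and $\Delta_j$ have the same Hasse invariants as $D$ and $\Delta$. An index $j$ will now indicate the objects attached to these data. The cyclic presentations of the division algebras give isomorphisms
$$\fB/\varpi^j\simeq\fB_j/\varpi_j^j,\qquad\fo_\Delta/\varpi^j\simeq\fo_{\Delta_j}/\varpi_j^j,$$
and the first is compatible with $\sigma$. For either kind of order, write $b_j\to b$ if there is an $a$ such that $\varpi_j^ab_j$ and $\varpi^ab$ are integral and correspond modulo any fixed power of $\varpi$, for all large $j$.

These two notions of convergence can be made compatible. Choose $K_j$-isomorphisms $D_j\otimes K_j\to\Mat_e(\Delta_j)$ sending $\fo_{D_j}\otimes\fo_{K_j}$ into $\Mat_e(\fo_{\Delta_j})$. Modulo each power of $\varpi$, they induce maps between fixed finite rings. After passing to a subsequence, they converge to a $K$-isomorphism $D_K\to\Mat_e(\Delta)$. We use these isomorphisms as identifications. Then every $h\in H$ is the limit of a sequence $h_j\in H_j$. The groups $\Gamma^l=1+\varpi^l\Mat_\mu(\fo_\Delta)$ satisfy $\Gamma^{l+1}\subset U^l\subset\Gamma^l$, and likewise with index $j$.
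\end{nota}

We use two published results on close fields.
\begin{itemize}
\item[$\ast$] (Badulescu \cite{Ba}.) Fix $l\geq1$. For large $j$ there is an isomorphism between the Hecke algebras of $(G,\Gamma^l)$ and $(G_j,\Gamma_j^l)$. It matches double cosets through the Cartan decomposition, and preserves their volumes. In particular, if $g_j\to g$, it matches $\Gamma^lg\Gamma^l$ with $\Gamma_j^lg_j\Gamma_j^l$ for large $j$. An irreducible representation $\pi$ therefore determines irreducible representations $\pi_j$ for large $j$. For each $l$, the $\Gamma^l$-fixed vectors of $\pi$ and the $\Gamma_j^l$-fixed vectors of $\pi_j$ form the same module when $j$ is large.
\item[$\ast$] (Aubert, Baum, Plymen and Solleveld \cite[Theorem 1.3]{ABPS}.) For large $j$, the Langlands parameters of $\pi$ and $\pi_j$ correspond under Deligne's isomorphism of truncated Weil groups.
\end{itemize}
By the second result, for large $j$ the map $\pi\mapsto\pi_j$ preserves the discrete series and commutes with $\sharp$, with twists, with contragredients and with $\tau\mapsto\tau^\dagger$.

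It also commutes with $*$. It is enough to check this on the split group, because $\sharp$ is injective and commutes with $*$. There $\sigma$ normalizes $\Gamma^l$ and preserves limits. Since the Hecke algebra is finitely generated, the isomorphism commutes with $\sigma$ for large $j$.

\begin{lem}\label{l:closed}
If an irreducible representation $\pi$ of $G$ is not distinguished, then $\pi_j$ is not distinguished for large $j$.
\end{lem}

\begin{proof}
Choose $l\geq1$ with $\pi^{\Gamma^l}\neq0$, and put $l'=l+c+1$. By Lemma \ref{l:wave}, it suffices to show that every invariant form on $\pi_j$ vanishes on the $\Gamma_j^{l'}$-fixed vectors.

Since $\pi_H=0$, each vector of a basis of $\pi^{\Gamma^{l'}}$ is a finite sum of terms $\pi(h)v-v$ with $h\in H$. Choose $h_j\to h$ with $h_j\in H_j$. Choose $l_1\geq l'$ such that $\Gamma^{l_1}$ fixes all the vectors $v$. Choose $l_2\geq l_1$ so large that $h^{-1}\Gamma^{l_2}h\subset\Gamma^{l_1}$, and $h_j^{-1}\Gamma_j^{l_2}h_j\subset\Gamma_j^{l_1}$ for large $j$.

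Then $\pi(h)v$ is obtained by applying to $v$ the normalized Hecke operator of $\Gamma^{l_2}h\Gamma^{l_2}$. The same holds for $h_j$ and the vector $v_j$ corresponding to $v$. So for large $j$, the corresponding basis of $\pi_j^{\Gamma_j^{l'}}$ consists of sums of terms $\pi_j(h_j)v_j-v_j$. Invariant forms vanish on these.
\end{proof}

\begin{prop}\label{p:transfer}
If $\tau\simeq\tau^*$ is a discrete series of $G$, then $\mult(\tau_j)=\mult(\tau)$ for large $j$.
\end{prop}

\begin{proof}
Both numbers are $0$ or $1$. If $\tau$ is not distinguished, apply Lemma \ref{l:closed}. If it is, then $\tau^\dagger$ is not, by Corollary \ref{c:dagger}. So $(\tau^\dagger)_j=(\tau_j)^\dagger$ is not distinguished for large $j$. Since $\tau_j\simeq\tau_j^*$, Corollary \ref{c:dagger} shows that $\tau_j$ is distinguished.
\end{proof}

\section{Conclusion.}\label{s:conclusion}

The characteristic of $F$ is again arbitrary.

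\begin{proof}[Proof of Theorem B]
By Lemma \ref{l:GK}, both multiplicities are at most $1$, and both vanish unless $\tau^*\simeq\tau$. Assume $\tau^*\simeq\tau$.

In characteristic $0$, \cite[Theorem 1]{BP} says the following. For two Galois pairs which are inner forms of each other, stable essentially square-integrable representations with matching characters have the same multiplicity. This applies to $\tau$ and $\tau^\sharp$, because $n-\mu=\mu(\delta-1)$ is even.

In positive characteristic, Proposition \ref{p:transfer} gives, for large $j$,
$$\mult(\tau)=\mult(\tau_j)=\mult((\tau_j)^\sharp)=\mult((\tau^\sharp)_j)=\mult(\tau^\sharp).\qedhere$$
\end{proof}

\begin{lem}\label{l:dich}
If $\tau\simeq\tau^*$ is a discrete series of $\GL_n(K)$, then exactly one of $\tau$ and $\tau\otimes(\kappa\circ\det)$ is $\GL_n(F)$-distinguished.
\end{lem}

\begin{proof}
In characteristic $0$ this is due to Kable \cite{Ka} and to Anandavardhanan, Kable and Tandon \cite{AKT}. In positive characteristic, apply Proposition \ref{p:transfer} to $\kappa$. For large $j$, the character $\kappa_j$ is conjugate self-dual and non-trivial on $F_j^\times$. So it extends the quadratic character attached to $K_j/F_j$. Now apply the same proposition to $\tau$ and to its twist.
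\end{proof}

\begin{proof}[Proof of Theorem C]
Let $\cL=\{\rho[i]:i\in\Lambda\}$ be a line with $\rho\simeq\rho^*$, where $\rho$ is a cuspidal representation of $G_r$. Put $\rho'=\rho^\sharp\otimes\kappa_\cL$. This is a conjugate self-dual discrete series of a split group. We claim that $\varepsilon(\rho,\Lambda)=\varepsilon(\rho',\Lambda)$.
\begin{itemize}
\item[$\ast$] If $\Lambda=\frac12+\Z$, then $\cL$ is not exceptional. The claim is Theorem B for $\rho[-\frac12,\frac12]$.
\item[$\ast$] If $\Lambda=\Z$ and $e\mid r$, then $\cL$ is not exceptional. The claim is Theorem B for $\rho$.
\item[$\ast$] If $\Lambda=\Z$ and $e\nmid r$, then $\varepsilon(\rho,\Z)=0$. By the definition of $\kappa_\cL$ and Lemma \ref{l:dich}, $\rho'$ is not distinguished either.
\end{itemize}
Write $\pi_\cL=L_\rho(\fa)$. Then $\pi_\cL^\sharp\otimes\kappa_\cL=L_{\rho'}(\fa)$, so Theorem A gives
\begin{equation}\label{e:line}
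\mult(\pi_\cL)=\mult(\pi_\cL^\sharp\otimes\kappa_\cL).
\end{equation}
By Lemma \ref{l:GK} for the split group, this number is at most $1$. If it equals $1$, then $\pi_\cL^\sharp$ is conjugate self-dual, and hence so is $\pi_\cL$. Proposition \ref{p:lines} completes the proof.
\end{proof}

\begin{cor}\label{c:sep}
Let $\pi$ be irreducible. Suppose that no line of its support is exceptional, and that no two distinct lines of its support differ by an integral power of $\nu$. Then $\mult(\pi)=\mult(\pi^\sharp)$. In particular, for odd $d$ this equality holds for every irreducible representation supported on one cuspidal line.
\end{cor}

\begin{proof}
Both sides vanish unless $\pi^*\simeq\pi$. The second hypothesis says that the $\pi_\cL^\sharp$ are supported on distinct lines, so $\pi^\sharp$ is their product. If $\pi^*\simeq\pi$, this bijection between the lines of $\pi$ and those of $\pi^\sharp$ commutes with $*$. Apply Proposition \ref{p:lines} to $\pi$ and to $\pi^\sharp$, and use \eqref{e:line}.
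\end{proof}

Neither hypothesis can be dropped.

\begin{prop}\label{p:counter}
For every $K/F$ and every $D\neq F$, there is a distinguished irreducible representation $\pi$ such that $\pi^\sharp$ is not distinguished.
\end{prop}

\begin{proof}
Suppose $d=2$, so that $\Delta=K$ and $\pi^\sharp=\pi$. Take $\pi=\tau^\dagger$, where $\tau$ is the trivial character of $K^\times$. Its line is exceptional. The number $\varepsilon(\tau,\Z)$ is $0$ for $D$ and $1$ for $F$. By Corollary \ref{c:dagger}, $\pi$ is $\GL_2(D)$-distinguished but not $\GL_4(F)$-distinguished.

Suppose $d\geq3$, so that $\delta\geq2$. By Lemma \ref{l:dich} we can choose $\chi\in\{1,\kappa\}$ such that the representation $\xi=\St_\delta(\chi)$ of $\GL_\delta(K)$ is not distinguished. Let $\rho$ be the character $\chi\circ\mathrm{Nrd}$ of $\Delta^\times$. Then $\rho^\sharp=\xi$ and $\nu_\rho=\nu^\delta$. The characters $\rho\nu^{1/2}$ and $\rho\nu^{-1/2}$ lie on distinct lines, which $*$ exchanges. So $\pi=\rho\nu^{1/2}\times\rho\nu^{-1/2}$ is irreducible, and it is distinguished by Proposition \ref{p:lines}.

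On the other hand, $\pi^\sharp$ is the Langlands quotient of $\xi\nu^{1/2}\times\xi\nu^{-1/2}$. In characteristic $0$ it is not distinguished, by \eqref{e:speh}. Both $\xi$ and $\pi^\sharp$ have the form $L_\chi(\fa)$. By Lemma \ref{l:two}, the numbers $\varepsilon(\chi,\Lambda)$ for $\chi\in\{1,\kappa\}$ do not depend on the fields. So Theorem A gives the same conclusion in positive characteristic.
\end{proof}

\begin{rmq}
The characters $1$ and $\kappa$ realize both values of $\varepsilon$ on each $\Lambda$. Once the invariants $\varepsilon$ are known, Theorem A and Proposition \ref{p:lines} thus reduce the distinction problem for all $K/F$ and $D$ to the Iwahori-spherical representations of the split groups over one unramified extension. There the multiplicity is the dimension of $E_\fa\otimes_\HH\cM$, with $\cM$ given by Theorem \ref{t:module}. We do not obtain a combinatorial list of the multisegments for which this space is non-zero.
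\end{rmq}

\begin{thebibliography}{BHLS}
\small
\bibitem[AAG]{AAG} A. Aizenbud, N. Avni, D. Gourevitch, \emph{Spherical pairs over close local fields}, Comment. Math. Helv. 87 (2012).
\bibitem[AKT]{AKT} U. K. Anandavardhanan, A. Kable, R. Tandon, \emph{Distinguished representations and poles of twisted tensor $L$-functions}, Proc. Amer. Math. Soc. 132 (2004).
\bibitem[ABPS]{ABPS} A.-M. Aubert, P. Baum, R. Plymen, M. Solleveld, \emph{The local Langlands correspondence for inner forms of $\mathrm{SL}_n$}, Res. Math. Sci. 3 (2016); numbering of arXiv:1305.2638.
\bibitem[Ba]{Ba} A. I. Badulescu, \emph{Correspondance de Jacquet-Langlands pour les corps locaux de caract\'eristique non nulle}, Ann. Sci. \'Ec. Norm. Sup. 35 (2002).
\bibitem[BHLS]{BHLS} A. I. Badulescu, G. Henniart, B. Lemaire, V. S\'echerre, \emph{Sur le dual unitaire de $\GL_r(D)$}, Amer. J. Math. 132 (2010).
\bibitem[BZ]{BZ} I. N. Bernstein, A. V. Zelevinsky, \emph{Representations of the group $\GL(n,F)$, where $F$ is a non-archimedean local field}, Russian Math. Surveys 31 (1976).
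\bibitem[BP]{BP} R. Beuzart-Plessis, \emph{On distinguished square-integrable representations for Galois pairs and a conjecture of Prasad}, Invent. Math. 214 (2018).
\bibitem[BD]{BD} P. Blanc, P. Delorme, \emph{Vecteurs distributions $H$-invariants de repr\'esentations induites, pour un espace sym\'etrique r\'eductif $p$-adique $G/H$}, Ann. Inst. Fourier 58 (2008).
\bibitem[CG]{CG} C. Coniglio-Guilloton, \emph{Correspondance de Jacquet-Langlands et distinction: cas des repr\'esentations cuspidales de niveau $0$}, arXiv preprint (2013).
\bibitem[DKV]{DKV} P. Deligne, D. Kazhdan, M.-F. Vign\'eras, \emph{Repr\'esentations des alg\`ebres centrales simples $p$-adiques}, in Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann (1984).
\bibitem[De]{De} M. Demazure, \emph{Invariants sym\'etriques entiers des groupes de Weyl et torsion}, Invent. Math. 21 (1973).
\bibitem[Fl]{Fl} Y. Flicker, \emph{On distinguished representations}, J. Reine Angew. Math. 418 (1991).
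\bibitem[Gu]{Gu} M. Gurevich, \emph{On a local conjecture of Jacquet, ladder representations and standard modules}, Math. Z. 281 (2015).
\bibitem[Ha]{Ha} J. Hakim, \emph{Distinguished $p$-adic representations}, Duke Math. J. 62 (1991).
\bibitem[He]{He} V. Heiermann, \emph{Op\'erateurs d'entrelacement et alg\`ebres de Hecke avec param\`etres d'un groupe r\'eductif $p$-adique: le cas des groupes classiques}, Selecta Math. 17 (2011).
\bibitem[JLR]{JLR} H. Jacquet, E. Lapid, J. Rogawski, \emph{Periods of automorphic forms}, J. Amer. Math. Soc. 12 (1999).
\bibitem[Ka]{Ka} A. Kable, \emph{Asai $L$-functions and Jacquet's conjecture}, Amer. J. Math. 126 (2004).
\bibitem[KKK]{KKK} S.-J. Kang, M. Kashiwara, M. Kim, \emph{Symmetric quiver Hecke algebras and $R$-matrices of quantum affine algebras}, Invent. Math. 211 (2018).
\bibitem[Lu]{Lu} G. Lusztig, \emph{Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. 2 (1989).
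\bibitem[Ma1]{Ma1} N. Matringe, \emph{Unitary representations of $\GL(n,K)$ distinguished by a Galois involution for a $p$-adic field $K$}, Pacific J. Math. 271 (2014).
\bibitem[Ma2]{Ma2} N. Matringe, \emph{Gamma factors of intertwining periods and distinction for inner forms of $\GL(n)$}, J. Funct. Anal. 281 (2021).
\bibitem[MS]{MS} A. M\'inguez, V. S\'echerre, \emph{Repr\'esentations banales de $\GL_m(D)$}, Compos. Math. 149 (2013).
\bibitem[Of]{Of} O. Offen, \emph{On parabolic induction associated with a $p$-adic symmetric space}, J. Number Theory 170 (2017).
\bibitem[Pr]{Pr} D. Prasad, \emph{Invariant forms for representations of $\GL_2$ over a local field}, Amer. J. Math. 114 (1992).
\bibitem[Ro]{Ro} J. Rogawski, \emph{On modules over the Hecke algebra of a $p$-adic group}, Invent. Math. 79 (1985).
\bibitem[SV]{SV} Y. Sakellaridis, A. Venkatesh, \emph{Periods and harmonic analysis on spherical varieties}, Ast\'erisque 396 (2017).
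\bibitem[S\'e]{Se} V. S\'echerre, \emph{Supercuspidal representations of $\GL_n(F)$ distinguished by a Galois involution}, Algebra Number Theory 13 (2019).
\bibitem[Sh]{Sh} G. Shtotland, \emph{Relative Kazhdan--Lusztig isomorphism for $\GL_{2n}/\mathrm{Sp}_{2n}$}, arXiv:2601.22846.
\bibitem[Si]{Si} A. Silberger, \emph{Discrete series and classification for $p$-adic groups I}, Amer. J. Math. 103 (1981).
\bibitem[Su]{Su} M. Suzuki, \emph{Quaternion distinguished generic representations of $\GL_{2n}$}, arXiv:1812.06660.
\bibitem[Ta]{Ta} M. Tadi\'c, \emph{Induced representations of $\GL(n,A)$ for $p$-adic division algebras $A$}, J. Reine Angew. Math. 405 (1990).
\bibitem[Wa]{Wa} J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu 2 (2003).
\bibitem[Ze]{Ze} A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II}, Ann. Sci. \'Ec. Norm. Sup. 13 (1980).
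\end{thebibliography}

\end{document}
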